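\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LG}{\mathbf G}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\ds}{d_{\mathfrak s}}
\newcommand{\kopp}{\mathrm g}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\Dy}{\mathcal D}
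\newcommand{\Op}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator*{\av}{av}

\begin{document}
\title{On the Singularity of the Two-Dimensional Yang-Mills Measure\\ with Respect to Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit subset of the gauge orbit space that carries the two-dimensional Yang-Mills measure. It is a null set for the Ashtekar-Lewandowski measure and, if the structure group is non-abelian, for the free field in every covariant gauge. More generally, in the non-abelian case it is almost surely missed by $A+B$, where $A$ is any Gaussian gauge field that is invariant under constant gauge transformations and no rougher than the free field, and $B$ is any random gauge field of Sobolev class $H^1$. Hence the non-abelian Yang-Mills measure has no density with respect to such a field, even in an arbitrarily small volume. It also follows that the almost Lipschitz remainder in the decomposition of Chevyrev and Shen cannot be made Lipschitz.
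\end{abstract}

\section{Introduction}

A Euclidean quantum field theory is described by a measure on a space of fields. The customary recipe for this measure is to multiply a simple reference measure by the exponential of minus an interaction. Whether the recipe remains literally true after the cutoffs are removed is a question about supports. For polynomial scalar theories in a bounded two-dimensional region it does remain true, with the free field as reference measure. For the $\Phi^4$ theory in three dimensions it does not \cite{BG,HKN}.

For gauge fields the question can be studied in two dimensions, where the Yang-Mills measure $\mu_\YM$ has been constructed in several ways \cite{GKS,Dr,Se,ALMMT,Le03}. On the space $\Ab/\Gb$ of generalized gauge orbits, the first candidate for a reference measure is the Ashtekar-Lewandowski measure $\mu_0$ \cite{AL}. Fleischhack \cite[Theorem 6.5]{Fl} ruled it out by exhibiting a set of $\mu_\YM$-measure $1$ and $\mu_0$-measure $0$. His proof uses that the holonomy of a small loop is close to the identity under $\mu_\YM$, but Haar distributed under $\mu_0$. Related results concern the ergodicity of $\mu_0$ \cite{MTV}, its singularity with respect to abelian Fock measures \cite{Ve}, and the discontinuity of $\mu_0$-typical connections \cite{Tl}. As observed in \cite[Section 7]{Fl}, $\mu_0$ corresponds to infinite coupling, so one may suspect that it is just a poor choice.

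A much better candidate is the Gaussian free field, from which perturbation theory starts. In the complete axial gauge $\mu_\YM$ is exactly Gaussian \cite{GKS,Dr}, but the gauge field is then much rougher than a free field. The same roughness occurs in the Morse gauge on closed surfaces \cite{DN}. Chevyrev \cite{Ch} found a gauge in which the Yang-Mills field has the regularity of the free field, and Chevyrev, Klose and Mohamed \cite{CKM} recently obtained one directly in the continuum. The closest comparison known to us is due to Chevyrev and Shen \cite[Corollary 2.21]{CS}. Using the Langevin dynamic of \cite{CCHS}, they showed that the Yang-Mills measure of the trivial bundle over the torus is the law of the gauge orbit of
\begin{equation}\label{eq:CS}
 \Psi+B,\qquad \Psi \text{ a Gaussian free field},\qquad B\in C^{1-\kappa}\text{ for all }\kappa>0 .
\end{equation}

\subsection*{Questions Addressed in this Article}

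These results lead to two questions.

\begin{question}
In a bounded region, does $\mu_\YM$ have a density with respect to the law of the gauge orbit of a free field, at least for a well-chosen gauge and covariance?
\end{question}

\begin{question}
Can the remainder $B$ in \eqref{eq:CS} be chosen Lipschitz, or at least in the Cameron-Martin space $H^1$ of the free field?
\end{question}

For abelian groups the theory is locally free. For every non-abelian group we will answer both questions with ``no''. We define a Borel set $W\subseteq\Ab/\Gb$ by explicit conditions on the holonomies inside one square, which may be arbitrarily small, and prove in Theorem~\ref{thm:main}:
\begin{itemize}
\item $\mu_\YM(W)=1$.
\item $W$ is a null set for $\mu_0$, for every other finite measure invariant under translations and dilations, and for the Yang-Mills measures with other couplings.
\item If the group is non-abelian, the gauge orbit of $A+B$ lies almost surely outside $W$. Here $A$ is any centred Gaussian gauge field that is invariant under constant gauge transformations and has its Cameron-Martin space inside $H^1$. The field $B$ is any random element of $H^1$, and it may depend on $A$.
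\end{itemize}
The first two items contain Fleischhack's theorem and are easy. The third is the main point. It assumes neither a gauge condition nor any space-time symmetry of $A$, and one set $W$ serves for all $A$ and $B$. To our knowledge it is new already for the Feynman gauge free field with $B=0$.

Here the size of small holonomies no longer separates the measures, because a suitably normalized free field reproduces it. We use instead a cubic function of three neighbouring loops, averaged over many scales. The idea of proving singularity with an observable modelled on the interaction comes from scalar theories \cite{BG,OOT,HKN}. In a gauge theory the observable has to be gauge invariant, and one must exclude that some choice of gauge makes the interaction invisible, as the axial gauge does. This is the purpose of Proposition~\ref{prop:rigid}.

\subsection*{Outline of the Article}

\begin{itemize}
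\item After fixing the notation, we show by Fourier analysis that the cubic vertex cannot vanish in a linear gauge that gains a full derivative, not even on average over a random choice of the gauge (Section~\ref{sec:fourier}).
\item Next we define $W$ and compute its Yang-Mills and kinematical measures (Section~\ref{sec:support}).
\item Then we expand the defining observables for perturbed Gaussian fields (Section~\ref{sec:gauss}) and prove the singularity theorem (Section~\ref{sec:main}).
\item Finally we pass to small squares and to the torus, and answer Question 2 (Section~\ref{sec:general}).
\end{itemize}

\section{Preliminaries}

\subsection{The Yang-Mills Measure}

Let $\LG$ be a nontrivial connected compact Lie group, realized as a group of unitary matrices. We fix an $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on its Lie algebra $\Lg$ and write $p_t$ for the heat kernel of $\frac12\Delta$ on $\LG$. The space $\Ab$ consists of all homomorphisms $h$ from the groupoid of piecewise analytic paths in $\R^2$ to $\LG$. The group $\Gb$ of all maps $\R^2\to\LG$ acts on it, and we identify measures on $\Ab/\Gb$ with $\Gb$-invariant measures on $\Ab$.

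We need only one property of the Yang-Mills measure $\mu_\YM$ with coupling $\kopp\in(0,\infty)$; see \cite{Dr} or \cite[Section 5]{Fl}. If a square is divided into a grid of squares $D$, then the holonomies of the edges of the grid have the joint density
\begin{equation}\label{eq:lattice}
 \prod_D p_{\kopp^2|D|}\bigl(h(\partial D)\bigr)
\end{equation}
with respect to the Haar measure. For $\mu_0$ the density is $1$.

If $\LG$ is non-abelian, let $\Ls$ be a simple ideal of $\Lg$. Otherwise let $\Ls=\Lg$. Put $\ds=\dim\Ls$. Let $\Pi$ be the projection from the space of all matrices onto $\Ls$ that is orthogonal for $\operatorname{Re}\operatorname{tr}(X^*Y)$. It commutes with conjugation by $\LG$ and annihilates Hermitian matrices. In particular, $\Pi(h^{-1})=-\Pi h$ for $h\in\LG$. On $\Lg$ it is the projection along the complementary ideal. So there it is a Lie algebra homomorphism, and it is orthogonal for $\langle\cdot,\cdot\rangle$ as well.

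If $H_t$ has the density $p_t$, then
\begin{equation}\label{eq:heat}
 \E\,\Pi H_t=0,\qquad t^{-1/2}\,\Pi H_t\longrightarrow \text{standard Gaussian on $\Ls$, with all moments, as } t\downarrow0 .
\end{equation}
The first statement holds because $p_t$ is invariant under inversion. For the second, solve $\dd H=H\circ\dd w$ with a standard Brownian motion $w$ in $\Lg$; then $H_t-1-w_t$ is of order $t$ in every $L^r$, $r<\infty$.

\subsection{Dyadic Flags}

Let $Q=[0,1]^2$, and let $\Dy_n$ be the set of its $4^n$ closed dyadic subsquares of side $2^{-n}$. For $S\in\Dy_n$ with lower left corner $x_S$ put $\iota_S(y)=x_S+2^{-n}y$. The symbol $\av$ denotes an arithmetic mean, so that $\av_{S\in\Dy_n}=4^{-n}\sum_{S\in\Dy_n}$.

The \emph{flag} of $D\in\Dy_m$ is the loop $\beta_D=\sigma_D\,\partial D\,\sigma_D^{-1}$. Here $\sigma_D$ runs from $0$ to $x_D$, first horizontally and then vertically, and $\partial D$ is traversed counterclockwise. For $S\in\Dy_n$ we set
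\[
 L_{S,D}=\Pi\, h(\iota_S\beta_D)\in\Ls .
\]
A gauge transformation rotates all $L_{S,D}$ with the same $S$ by the same element of $\Ad\,\LG$.

\subsection{Gaussian Gauge Fields}\label{ssec:fields}

We identify one-forms with $\R^2$-valued functions and write $u\wedge v=u_1v_2-u_2v_1$ and $\dd u=\partial_1u_2-\partial_2u_1$. We abbreviate $H^1=H^1(Q;\R^2)$ and $H^1_\Lg=H^1\otimes\Lg$.

\begin{definition}\label{def:free}
A \textbf{field of free type} is a formal series $A=\sum_j\xi_ja_j$, with independent standard Gaussian variables $\xi_j$ and with $a_j\in H^1_\Lg$, such that
\begin{enumerate}
\item there is a constant $K$ with $\|\sum_jc_ja_j\|_{H^1_\Lg}^2\le K^2\sum_jc_j^2$ for all finite real sequences $(c_j)$, and
\item the bilinear form $(\phi,\psi)\mapsto\sum_j\phi(a_j)\psi(a_j)$ on the dual of $H^1_\Lg$ is $\Ad\,\LG$-invariant.
\end{enumerate}
\end{definition}

For each continuous linear functional $\phi$, the series $\phi(A):=\sum_j\xi_j\phi(a_j)$ defines a Gaussian variable with variance at most $K^2\|\phi\|^2$.

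Every centred $\Ad$-invariant Gaussian gauge field whose covariance is bounded by a multiple of $(1-\Delta)^{-1}$ restricts to a field of free type: take for $(a_j)$ an orthonormal basis of its Cameron-Martin space. Examples are the free fields with propagators proportional to
\[
 \frac{\delta^{ab}}{|p|^2+m_0^2}\Bigl(\delta_{\mu\nu}-(1-\alpha)\frac{p_\mu p_\nu}{|p|^2}\Bigr),\qquad m_0>0,\quad \alpha\ge0,
\]
and their massless versions on a torus with the zero mode removed.

Holonomies are defined as in \cite{Ch,CCHS}. Throughout the article we fix
\[
 \theta=9/10 .
\]
Let $\gamma$ be a path in $Q$ that consists of at most eight axis-parallel segments, parametrized by arc length. The traces of $H^1$-functions on axis-parallel lines are bounded in $L^{20}$, uniformly in the line. So integration over a piece of $\gamma$ of length $\ell$ is a functional on $H^1$ of norm at most $C\ell^{19/20}$. By Kolmogorov's criterion, $s\mapsto\int_{\gamma|[0,s]}A$ has a version whose $\theta$-H\"older seminorm has all moments bounded, uniformly in $\gamma$. For $B\in H^1_\Lg$ the corresponding seminorm is at most $C\|B\|_{H^1_\Lg}$.

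The holonomy of $A+B$ along $\gamma$ is now the final value of the solution of the Young equation
\[
 \dd h=h\,\dd Z,\qquad h(0)=1,\qquad Z(s)=\int_{\gamma|[0,s]}(A+B).
\]
This makes sense for random $B$ as well, and it gives consistent lattice connections on all dyadic grids in $Q$. Our set $W$ will be defined by gauge-invariant conditions on these lattice connections alone. We write $[A+B]\in W$ if the conditions hold.

\section{Fourier Analysis of Linear Gauges}\label{sec:fourier}

A linear gauge assigns to each field strength $f$ a potential $Rf$ with $\dd Rf=f$. Let $\Op$ be the space of all bounded operators $R:L^2(Q)\to H^1$. We give it the topology of convergence of $R1_D$ in $H^{3/4}(Q;\R^2)$ for every dyadic square $D$. This topology is separable and metrizable, and by Rellich's theorem the balls $\{\|R\|\le c\}$ are compact. For $R\in\Op$ we define the \emph{cubic vertex}
\begin{equation}\label{eq:vertex}
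 \Lambda_R(f_1,f_2,f_3)=\int_Q\bigl(f_1\,Rf_2\wedge Rf_3+f_2\,Rf_3\wedge Rf_1+f_3\,Rf_1\wedge Rf_2\bigr)\,\dd x .
\end{equation}
This is an alternating trilinear form on $L^2(Q)$. Since $H^{3/4}\subset L^4$, it is measurable in $R$ and has norm at most $C\|R\|^2$. We extend $R$, $\wedge$ and $\Lambda_R$ complex-linearly, and put $e_p(x)=e^{ip\cdot x}$ for $p\in\R^2$ and $x\in Q$.

\subsection{Two Estimates}

\begin{lemma}\label{lem:log}
For all $R\in\Op$ and $\lambda\ge2$ we have $\int_{|p|<\lambda}\|Re_p\|_{L^2}^2\,\dd p\le C\|R\|^2\log\lambda$.
\end{lemma}

\begin{proof}
Let $(\varphi_z)_{z\in\mathbb N_0^2}$ be the orthonormal cosine basis of $L^2(Q)$, and put $u_z=\int_Q\varphi_zu$. Then $\|u\|_{H^1}^2=\sum_z(1+\pi^2|z|^2)|u_z|^2$. The modes with $|z|>\lambda$ contribute at most $\|R\|^2/(\pi\lambda)^2$ to $\|Re_p\|^2_{L^2}$, hence at most $\|R\|^2$ to the integral. For fixed $z$, both components of $f\mapsto(Rf)_z$ are functionals on $L^2(Q)$ of norm at most $\|R\|(1+\pi^2|z|^2)^{-1/2}$. Plancherel's theorem therefore gives
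\[
 \int_{\R^2}|(Re_p)_z|^2\,\dd p\le\frac{8\pi^2\|R\|^2}{1+\pi^2|z|^2}.
\]
It remains to sum over $|z|\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:cot}
Let $M\ge2$, let $n_0\in\R^2$ be a unit vector, and let $n_j$ be its rotation by $j\pi/M$ for $0\le j<M$. If $u_j\in\R^2$ and $n_j\wedge u_j=1$ for all $j$, then
\[
 \sum_j|u_j|^2+\sum_{j\ne l}\frac{u_j\wedge u_l}{n_j\wedge n_l}\ \ge\ M^2 .
\]
\end{lemma}

\begin{proof}
Write $u_j=n_j^\perp+t_jn_j$, where $\perp$ is the rotation by $\pi/2$. Then $|u_j|^2=1+t_j^2$ and
\[
 \frac{u_j\wedge u_l}{n_j\wedge n_l}=1+t_jt_l+(t_j-t_l)\cot\frac{(l-j)\pi}{M}.
\]
The cotangent is odd and $\pi$-periodic, so $\sum_{l\ne j}\cot\frac{(l-j)\pi}M=0$ for each $j$. Hence the left-hand side of the assertion equals $M^2+(\sum_jt_j)^2$.
\end{proof}

\subsection{Non-Vanishing of the Cubic Vertex}

\begin{proposition}\label{prop:rigid}
Let $\rho$ be a Borel probability measure on $\Op$ with $\int\|R\|^2\,\dd\rho<\infty$, such that $\dd\circ R$ is the identity of $L^2(Q)$ for $\rho$-almost every $R$. Then the trilinear form $\int\Lambda_R\,\dd\rho(R)$ is not identically zero.
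\end{proposition}

\begin{proof}
Suppose that it vanishes. On the Hilbert space $\mathcal H=L^2(\Op\times Q,\rho\otimes\dd x;\C^2)$ consider the bounded antisymmetric bilinear form $\omega(u,v)=\iint u\wedge v\,\dd x\,\dd\rho$. Define $k(p)\in\mathcal H$ by
\[
 k(p)(R,x)=e_{-p}(x)\,(Re_p)(x).
\]
The map $p\mapsto k(p)$ is continuous, and $k(-p)=\overline{k(p)}$. From $\dd Re_p=e_p$ we get
\begin{equation}\label{eq:k1}
 ip\wedge k(p)+\dd k(p)=1,
\end{equation}
where $\dd$ acts on $x$. Evaluating the vanishing form on $(e_p,e_{-p-r},e_r)$ gives
\begin{equation}\label{eq:k2}
 \omega\bigl(k(r),\,k(p)-k(-p-r)\bigr)=-\omega\bigl(k(p),\,k(-p-r)\bigr)\qquad(p,r\in\R^2).
\end{equation}
Let $\mathcal K\subseteq\mathcal H$ be the closed linear span of all $k(r)$, and let $\mathcal O=\{1<|p|<2\}$.

\emph{Step 1: A high-frequency limit.} By Lemma~\ref{lem:log}, the integrals of $\|k(p)\|^2$ over the first $N$ dyadic annuli add up to at most $CN$. So there is a sequence $\lambda_n\to\infty$ for which the functions $\kappa_n(p)=\lambda_nk(\lambda_np)$ satisfy
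\[
 \int_{\mathcal O}\|\kappa_n(p)\|^2\,\dd p=\int_{\lambda_n\mathcal O}\|k(p)\|^2\,\dd p\le C .
\]
Along a subsequence, $\kappa_n$ converges weakly to some $\kappa\in L^2(\mathcal O;\mathcal K)$, and $\kappa(-p)=\overline{\kappa(p)}$.

Equation \eqref{eq:k1} reads $ip\wedge\kappa_n(p)+\lambda_n^{-1}\dd\kappa_n(p)=1$. Test it against the product of a bounded function of $(p,R)$ and a smooth function of $x$ supported in the interior of $Q$. After an integration by parts the second term tends to zero. Hence $ip\wedge\kappa(p)=1$ for almost every $p$. The function
\[
 v(p)=\tfrac i2\bigl(\kappa(p)-\kappa(-p)\bigr)=-\operatorname{Im}\kappa(p)
\]
therefore belongs to $L^2(\mathcal O;\mathcal K)$, is real, and satisfies $p\wedge v(p)=1$ for almost every $p$.

\emph{Step 2: The values of $v$ are mutually $\omega$-orthogonal.} By \eqref{eq:k2},
\[
 \omega\bigl(k(r),\,\kappa_n(p)-\kappa_n(-p-r/\lambda_n)\bigr)=-\lambda_n^{-1}\,\omega\bigl(\kappa_n(p),\,\kappa_n(-p-r/\lambda_n)\bigr).
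\]
Fix $r$ and integrate against a continuous function $\psi(p)$ with compact support in $\mathcal O$. For large $n$ all arguments of $\kappa_n$ lie in $\mathcal O$, so the right-hand side is of order $\lambda_n^{-1}$ by the Schwarz inequality. On the left we move the shift $r/\lambda_n$ onto $\psi$. The shifted functions converge to $\psi$ in $L^2$, and we obtain $\int\psi(p)\,\omega(k(r),v(p))\,\dd p=0$.

Let $r$ run through a countable dense set. It follows that $\omega(u,v(p))=0$ for all $u\in\mathcal K$ and all $p$ in a set $\mathcal O'\subseteq\mathcal O$ of full measure. Since $v$ takes its values in $\mathcal K$,
\begin{equation}\label{eq:iso}
 \omega\bigl(v(p'),v(p)\bigr)=0\qquad\text{for all }p,p'\in\mathcal O' .
\end{equation}
We may assume that $p\wedge v(p)=1$ on all of $\mathcal O'$.

\emph{Step 3: The contradiction.} Fix $M\ge2$. For almost every $p\in\mathcal O$, all rotations $p_j$ of $p$ by $j\pi/M$ lie in $\mathcal O'$. Apply Lemma~\ref{lem:cot} pointwise with $n_j=p_j/|p|$ and $u_j=|p|\,v(p_j)$, and integrate over $\Op\times Q$. The mixed terms vanish by \eqref{eq:iso}, so $4\sum_j\|v(p_j)\|^2\ge M^2$. Integration over $p$ yields
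\[
 4\int_{\mathcal O}\|v(p)\|^2\,\dd p\ \ge\ M\,|\mathcal O| .
\]
The left-hand side is finite and $M$ is arbitrary, which is impossible.
\end{proof}

\section{Support of the Yang-Mills Measure}\label{sec:support}

\subsection{Idea}

This subsection is motivation only. Take three flags in a square $S$ of side $\eps$ and form $\langle L_{S,D_1},[L_{S,D_2},L_{S,D_3}]\rangle$. This quantity has size $\eps^3$. Under $\mu_\YM$ its mean is zero, because the three holonomies are independent. For a free field, the commutator terms in the holonomies produce a mean proportional to $\eps^4\Lambda_R(1_{D_1},1_{D_2},1_{D_3})$, where $R$ describes the correlation between potential and field strength.

In the covariant gauges, $R$ is on small scales the convolution with $x^\perp/(2\pi|x|^2)$. Then $\Lambda_R$ has the integral kernel
\[
 \frac{\operatorname{Area}(x_1,x_2,x_3)}{2\pi^2}\cdot\frac{a^2+b^2+c^2}{a^2b^2c^2},
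\]
where the area of the triangle is signed and $a,b,c$ are its side lengths. This kernel does not vanish. For general Gaussian fields, Proposition~\ref{prop:rigid} takes the place of this formula.

After summation over the $\eps^{-2}$ squares, mean and fluctuation are both of order $\eps^2$. So one scale does not separate the measures, but the average over many scales does.

\subsection{Definition of the Supporting Set}

Let $D,D'\in\Dy_m$, and let $\bD=(D_1,D_2,D_3)$ be a triple of distinct squares in $\Dy_m$. For $S\in\Dy_n$ put
\[
 q_{S,D}=4^{n+m}\kopp^{-2}\,|L_{S,D}|^2,\qquad t_{S,\bD}=\bigl\langle L_{S,D_1},[L_{S,D_2},L_{S,D_3}]\bigr\rangle ,
\]
and define
\[
 U_n^D=\av_{S\in\Dy_n}q_{S,D},\qquad V_n^{D,D'}=\av_{S\in\Dy_n}q_{S,D}\,q_{S,D'},\qquad T_n^{\bD}=16^n\av_{S\in\Dy_n}t_{S,\bD}.
\]
These are continuous functions on $\Ab/\Gb$.

\begin{definition}\label{def:W}
$W\subseteq\Ab/\Gb$ is the Borel set on which, for all $m\ge0$ and all $D,D',\bD$ as above,
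\[
 \lim_{n\to\infty}U_n^D=\ds,\qquad
 \lim_{n\to\infty}V_n^{D,D'}=\ds^2+2\ds\,\delta_{DD'},\qquad
 \lim_{N\to\infty}\frac1N\sum_{n=1}^NT_n^{\bD}=0 .
\]
\end{definition}

\subsection{The Yang-Mills Measure of $W$}

Call a function \emph{local in $S$} if it is a bounded measurable gauge-invariant function of the holonomies along finitely many dyadic edges contained in $S$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by the holonomies along the sides of the squares in $\Dy_n$.

\begin{lemma}\label{lem:indep}
Under $\mu_\YM$ the following holds.
\begin{enumerate}
\item For $S\in\Dy_n$, the holonomies $h(\iota_S\beta_D)$, $D\in\Dy_m$, are independent with density $p_{\kopp^24^{-n-m}}$.
\item If $\phi_S$ is local in $S$ for each $S\in\Dy_n$, then $\E[\phi_S\mid\mathcal F_n]$ is a class function of $h(\partial S)$, and the $\phi_S$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
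1. The vertical edges and the bottom edges form a spanning tree of the grid in $S$. The flag of a cell contains the top edge of that cell exactly once. Its only other edge outside the tree, if there is one, is the top edge of the cell below. Integrating row by row from the top, we see that the flag holonomies are independent and Haar distributed if the edge holonomies are. The density \eqref{eq:lattice} is the product of the heat kernels of the flag holonomies.

2. Take a grid that is fine enough for all $\phi_S$, and condition on those of its edges that lie on the boundary of some $S\in\Dy_n$. The density \eqref{eq:lattice} is a product of functions local in the various $S$. So the interior edges of different squares become independent. Moreover, the conditional expectation of a function local in $S$ is a gauge-invariant function of the edges of the cycle $\partial S$. It is therefore a class function of $h(\partial S)$, and in particular $\mathcal F_n$-measurable. Finally, the conjugacy classes of the $h(\partial S)$ are independent by the first part, applied to $Q$.
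\end{proof}

\begin{proposition}\label{prop:YM}
We have $\mu_\YM(W)=1$.
\end{proposition}

\begin{proof}
There are countably many conditions, so we may fix $m$, $D$, $D'$ and $\bD$.

By Lemma~\ref{lem:indep} and \eqref{eq:heat}, $U_n$ and $V_n$ are averages of $4^n$ independent variables with bounded variances, and their means tend to the values in Definition~\ref{def:W}. Chebyshev's inequality and the Borel-Cantelli lemma give the first two conditions.

Likewise, the $t_S=t_{S,\bD}$, $S\in\Dy_n$, are independent and centred, with $\E t_S^2\le C4^{-3n}$. Hence $\E T_n=0$ and $\E T_n^2\le C$. We claim that $\E[T_nT_{n'}]=0$ for $n'\ge n+m$.

Let $S\in\Dy_n$ and $S'\in\Dy_{n'}$, and let $S''\in\Dy_{n+m}$ be the square containing $S'$. Then $t_S$ is $\mathcal F_{n+m}$-measurable and $t_{S'}$ is local in $S''$. So
\[
 \E[t_S\,t_{S'}]=\E\bigl[t_S\,\chi(h(\partial S''))\bigr]
\]
for some class function $\chi$. If $S''\not\subseteq S$, the two factors are independent and the expectation is zero. If $S''\subseteq S$, the second factor is a function of just one of the independent holonomies $h(\iota_S\beta_D)$, $D\in\Dy_m$. But $t_S$ is linear in each of three centred variables $L_{S,D_i}$. Integrating out one that does not belong to $S''$ gives zero again. This proves the claim.

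Uncorrelated centred variables with bounded variances obey the strong law of large numbers \cite[Theorem 5.1.2]{Chung}. Applying it to each residue class of $n$ modulo $m$ gives the third condition.
\end{proof}

\subsection{Kinematical Measures and Other Couplings}

\begin{proposition}\label{prop:kin}
We have $\nu(W)=0$ if $\nu$ is a Yang-Mills measure with coupling $\kopp'\ne\kopp$, or if $\nu$ is a finite measure invariant under the translations and dilations of $\R^2$. In particular, $\mu_0(W)=0$.
\end{proposition}

\begin{proof}
In the first case, $U_n^Q\to\ds(\kopp'/\kopp)^2$ almost surely by Proposition~\ref{prop:YM}.

In the second case, put $\eta_{ij}=\kopp^{-2}|\Pi h(\partial(Q+(i,j)))|^2$. By dilation invariance, $U_n^Q$ has the same distribution as $\sum_{0\le i,j<2^n}\eta_{ij}$. These sums increase with $n$. By Poincar\'e's recurrence theorem for the translation by $(1,1)$, their limit is almost everywhere $0$ or $\infty$. Hence $\nu(\ds/2<U_n^Q<2\ds)\to0$, and Fatou's lemma gives $\nu(W)=0$.
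\end{proof}

\section{Gaussian Fields on Small Scales}\label{sec:gauss}

In this section $\LG$ is non-abelian and $A$ is a field of free type. We fix $m$, $D$, $D'$ and $\bD$, and write $\eps=2^{-n}$. Constants may depend on these data, but not on $n$ or on $S\in\Dy_n$. A random variable is $O(\eps^a)$ if its $L^r(\Prob)$-norm is at most $C_r\eps^a$ for every $r<\infty$.

\subsection{The Covariance and its Rescalings}

Let $A^1,\dots,A^{\ds}$ be the components of $\Pi A$ in an orthonormal basis of $\Ls$. The complexification of $\Ls$ is simple, so every invariant bilinear form on $\Ls$ is a multiple of the inner product. Hence $\E[\phi(A^a)\psi(A^b)]=\delta^{ab}\sum_j\phi(a_j^1)\psi(a_j^1)$ for all continuous functionals $\phi,\psi$ on $H^1$. Define
\[
 Rf=\kopp^{-2}\sum_j\Bigl(\int_Qf\,\dd a_j^1\Bigr)\,a_j^1 .
\]
By the first condition of Definition~\ref{def:free} we have $R\in\Op$, and by Stokes' theorem
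\begin{equation}\label{eq:cov}
 \E\Bigl[\phi(A^a)\oint_{\partial S}A^b\Bigr]=\kopp^2\,\delta^{ab}\,\phi(R1_S)
\end{equation}
for every dyadic square $S$.

For $S\in\Dy_n$ and $f\in L^2(Q)$ let $f_S=f\circ\iota_S^{-1}$, extended by zero outside $S$. We define the rescaled operator $R_S\in\Op$ by
\[
 (R_Sf)(y)=\eps^{-1}(Rf_S)(\iota_Sy).
\]
Equivalently, the pull-back of the one-form $Rf_S$ by $\iota_S$ is $\eps^2R_Sf$.

\begin{lemma}\label{lem:tight}
We have $\sup_n\av_{S\in\Dy_n}\|R_S\|^4<\infty$.
\end{lemma}

\begin{proof}
Since $\|f_S\|_{L^2}=\eps\|f\|_{L^2}$, we have $\|\nabla R_Sf\|_{L^2}\le\|R\|\,\|f\|_{L^2}$. By the Poincar\'e inequality it remains to bound the mean of $R_Sf$. This mean is $\eps^{-1}\mathsf m_S(Rf_S)$, where $\mathsf m_S$ is the mean over $S$.

Let $Q=S_0\supset S_1\supset\dots\supset S_n=S$ with $S_j\in\Dy_j$. Write $\mathsf m_S=\sum_{j=0}^n\phi_{S_j}$, where $\phi_{S_0}=\mathsf m_Q$ and $\phi_{S_j}=\mathsf m_{S_j}-\mathsf m_{S_{j-1}}$. In two dimensions the Poincar\'e inequality bounds the norm of $\phi_{S_j}$ on $H^1$ by an absolute constant. So $\phi_{S_j}(Rf)=\int_Qf\,w_{S_j}$ for a function $w_{S_j}$ that depends only on $S_j$ and satisfies $\|w_{S_j}\|_{L^2(Q)}\le C$. Consequently,
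\[
 \|R_S\|\le C+C\sum_{j=0}^n\|w_{S_j}\|_{L^2(S)} .
\]
For fixed $j$ we have
\[
 \av_{S\in\Dy_n}\|w_{S_j}\|_{L^2(S)}^4\le4^{-n}\sum_{S'\in\Dy_j}\|w_{S'}\|_{L^2(Q)}^4\le C\,4^{j-n}.
\]
Minkowski's inequality completes the proof.
\end{proof}

\subsection{Reduction to Gaussian Polynomials}

Let $X_{S,D}(s)$ be the integral of $\Pi A$ along $\iota_S\beta_D$ up to arc length $s$, and let $F_{S,D}$ be its final value. Thus $F_{S,D}$ is the integral of $\Pi A$ around $\iota_SD$, and $F_{S,D}=O(\eps)$ by \eqref{eq:cov}. For a $\theta$-H\"older path $Z$ in $\Lg$ starting at $0$ we put
\[
 Y(Z)=\tfrac12\int[Z(s),\dd Z(s)].
\]
Let $\widehat U_n$ and $\widehat V_n$ be obtained from $U_n^D$ and $V_n^{D,D'}$ by writing $F$ in place of $L$. With $X_i=X_{S,D_i}$ and $F_i=F_{S,D_i}$, put
\[
 \widehat T_n=\eps^{-4}\av_{S\in\Dy_n}\Bigl(\langle F_1,[F_2,F_3]\rangle+\sum_{\mathrm{cyc}}\langle Y(X_1),[F_2,F_3]\rangle\Bigr),
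\]
where the sum runs over the cyclic permutations of $1,2,3$. We will show that these polynomials in $A$ approximate the observables of $A+B$. To remove $B$ we need a cancellation at the intermediate scale $\sqrt\eps$. The squares in $\Dy_{\lfloor n/2\rfloor}$ will be called \emph{blocks}.

\begin{lemma}\label{lem:block}
Let $\ell_S$, $S\in\Dy_n$, be either real constants or variables of the form $\phi(A)$, with $\E\ell_S^2\le1$. Then for every block $S^*$,
\[
 \Bigl\|\av_{S\in\Dy_n,\,S\subseteq S^*}\ell_S\,[F_{S,D},F_{S,D'}]\Bigr\|_{L^2(\Prob)}\le C\eps^{9/4}.
\]
\end{lemma}

\begin{proof}
The block contains $J\ge\eps^{-1}$ squares $S$. Let $\Gamma(S,S')$ be the largest modulus of a covariance between a component of $\eps^{-1}(F_{S,D},F_{S,D'})$ and a component of $\eps^{-1}(F_{S',D},F_{S',D'})$. The operator $\dd\circ R$ is bounded on $L^2(Q)$. So \eqref{eq:cov} and Bessel's inequality give $\sum_{S'}\Gamma(S,S')^2\le C$, and hence $\sum_{S'\subseteq S^*}\Gamma(S,S')\le CJ^{1/2}$.

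Expand the square of the norm by Wick's theorem. A pairing of the two entries of one bracket contributes zero, because the covariance is proportional to $\delta^{ab}$. Each term has four factors $F$ and at most two other Gaussian factors. So every remaining pairing joins an $F$ of $S$ to an $F$ of $S'$. The square of the norm is therefore at most
\[
 C\eps^4J^{-2}\sum_{S,S'\subseteq S^*}\Gamma(S,S')\le C\eps^4J^{-1/2}\le C\eps^{9/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:poly}
Let $B$ be a random element of $H^1_\Lg$ on the same probability space as $A$, whose norm is bounded by a constant. Let $U_n,V_n,T_n$ be evaluated on the holonomies of $A+B$. Then $U_n-\widehat U_n$, $V_n-\widehat V_n$ and $T_n-\widehat T_n$ tend to $0$ in $L^1(\Prob)$.
\end{proposition}

\begin{proof}
We use the following consequence of the Schwarz inequality, which needs no independence. If $\zeta_S=O(\eps^a)$, and if random numbers $b_S\ge0$ satisfy $\sum_Sb_S^2\le\delta^2$ with a deterministic $\delta$, then
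\begin{equation}\label{eq:schwarz}
 \E\av_{S\in\Dy_n}b_S|\zeta_S|\le C\delta\,\eps^{a+1}.
\end{equation}

Put $b_S=\|\nabla B\|_{L^2(S)}$, so that $\sum_Sb_S^2\le C$. Define $x_{S,D}$ and $f_{S,D}$ from $B$ in the same way as $X_{S,D}$ and $F_{S,D}$ are defined from $A$. Then $f_{S,D}=\Pi\int_{\iota_SD}\dd B$, and so $|f_{S,D}|\le C\eps b_S$. The flags have length at most $8\eps$. By Subsection~\ref{ssec:fields} and Lemma~\ref{lem:young},
\begin{equation}\label{eq:expand}
 L=F+f+Y(X+x)+O(\eps^{3\theta}),\qquad Y(X+x)=O(\eps^{2\theta}),
\end{equation}
where we have dropped the indices $S,D$.

Thus each summand of $U_n$ or $V_n$ differs from the corresponding summand of $\widehat U_n$ or $\widehat V_n$ by $b_S\,O(1)+O(\eps^{2\theta-1})$. By \eqref{eq:schwarz} this proves the first two assertions.

For the third, insert \eqref{eq:expand} into $t_{S,\bD}$. Since $\langle\cdot,[\cdot,\cdot]\rangle$ is cyclically symmetric,
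\[
 t_{S,\bD}=\langle F_1+f_1,[F_2+f_2,F_3+f_3]\rangle+\sum_{\mathrm{cyc}}\langle Y(X_1+x_1),[F_2+f_2,F_3+f_3]\rangle+O(\eps^{5\theta}).
\]
The remainder contributes $O(\eps^{5\theta-4})=O(\eps^{1/2})$ to $T_n$. Four kinds of terms are left in $T_n-\widehat T_n$. Let $\mathsf M$ be the operator that replaces a function by its mean on each block.

\emph{1. Terms without $Y$ and with at least two factors $f$.} They contribute at most $\sum_Sb_S^2|\zeta_S|\le C\max_S|\zeta_S|$, where $\zeta_S=O(\eps)$. This tends to zero in $L^1$, because $\E\max_S|\zeta_S|^4\le C\eps^{-2}\eps^4$.

\emph{2. Terms with $Y$ and at least one factor $f$.} They are of the form $b_S\,O(\eps^{2+2\theta})$. By \eqref{eq:schwarz} their contribution has $L^1$-norm at most $C\eps^{2\theta-1}$.

\emph{3. The term $\langle f_1,[F_2,F_3]\rangle$ and its cyclic permutations.} This term contributes
\[
 \int_Q\langle\dd B,\Xi\rangle=\int_Q\langle\dd B-\mathsf M\,\dd B,\Xi\rangle+\int_Q\langle\dd B,\mathsf M\Xi\rangle,
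 \qquad \Xi=\eps^{-2}\sum_S1_{\iota_SD_1}\,[F_2,F_3].
\]
We have $\E\|\Xi\|_{L^2}^2\le C$, and $\E\|\dd B-\mathsf M\,\dd B\|_{L^2}^2\to0$ by dominated convergence. Lemma~\ref{lem:block} gives $\E\|\mathsf M\Xi\|_{L^2}^2\le C\eps^{1/2}$. So both integrals tend to zero in $L^1$.

\emph{4. The term $\langle Y(X_1+x_1)-Y(X_1),[F_2,F_3]\rangle$ and its cyclic permutations.} Let $\bar B$ be the value of $\mathsf MB$ on the block containing $S$, and define $\bar x_1$ like $x_1$ with the constant form $\bar B$ in place of $B$. Blocks have area at least $\eps$, and $H^1\subset L^{10}$. Hence $|\bar B|\le C\eps^{\theta-1}$ and $\sup|\bar x_1|\le C\eps^\theta$.

By the trace inequality on $S$, the total variation of $x_1-\bar x_1$ is at most $Cb'_S$, where
\[
 b_S'=\|B-\mathsf MB\|_{L^2(S)}+\eps b_S .
\]
The Poincar\'e inequality on the blocks gives $\sum_S(b'_S)^2\le C\eps$. An integration by parts shows
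\[
 |Y(X_1+x_1)-Y(X_1+\bar x_1)|\le Cb_S'\,\sup\bigl(|X_1|+|x_1|+|\bar x_1|\bigr)=b'_S\,O(\eps^\theta).
\]
By \eqref{eq:schwarz}, replacing $x_1$ by $\bar x_1$ therefore changes the contribution by at most $C\eps^{\theta-1/2}$ in $L^1$.

The difference $Y(X_1+\bar x_1)-Y(X_1)$ consists of a part linear in $\bar B$ and a part quadratic in $\bar B$. The coefficients of the first are linear functionals of $A$ of size $O(\eps^{1+\theta})$. Those of the second are deterministic and of order $\eps^2$. So each component of the difference is a sum of a fixed number of terms $\eps^{2\theta}c\,\ell_S$. Here $\ell_S$ is as in Lemma~\ref{lem:block}, and $c$ is a random variable that depends only on the block and is bounded by a constant. By that lemma, the contribution of these terms has $L^1$-norm at most $C\eps^{-4}\eps^{2\theta}\eps^{9/4}=C\eps^{1/20}$.
\end{proof}

\subsection{Expectation Values}

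For a path $\gamma$ as in Subsection~\ref{ssec:fields} and $u,u'\in H^1$, put
\[
 \ar_\gamma(u,u')=\tfrac12\int(w\,\dd w'-w'\,\dd w),\qquad w(s)=\int_{\gamma|[0,s]}u,\quad w'(s)=\int_{\gamma|[0,s]}u' .
\]
This is the signed area swept out by the plane curve $(w,w')$. For $P\in\Op$ define
\[
 c_P(D,D')=4^m\int_D\dd P1_{D'}=4^m\oint_{\partial D}P1_{D'},\qquad
 \Phi_P(\bD)=\sum_{\mathrm{cyc}}\ar_{\beta_{D_1}}(P1_{D_2},P1_{D_3}).
\]
Traces on segments are continuous from $H^{3/4}$ to $L^2$. So both expressions are continuous functions of $P\in\Op$. They are bounded by $C\|P\|$ and $C\|P\|^2$, respectively.

\begin{lemma}\label{lem:means}
There is a constant $\tau>0$, depending only on $\Ls$, such that
\begin{align*}
 \E\,\widehat U_n&=\av_{S\in\Dy_n}\ds\,c_{R_S}(D,D),\\
 \E\,\widehat V_n&=\av_{S\in\Dy_n}\bigl(\ds^2\,c_{R_S}(D,D)\,c_{R_S}(D',D')+2\ds\,c_{R_S}(D,D')^2\bigr),\\
 \E\,\widehat T_n&=\tau\kopp^4\av_{S\in\Dy_n}\Phi_{R_S}(\bD).
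\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:cov} we have $4^{n+m}\kopp^{-2}\,\E[F^a_{S,D}F^b_{S,D'}]=\delta^{ab}c_{R_S}(D,D')$. Wick's theorem gives the first two formulae.

The term $\langle F_1,[F_2,F_3]\rangle$ is odd in $A$ and has mean zero. Let $\tau_{abc}$ be the totally antisymmetric structure constants of $\Ls$, and put $\tau=\sum\tau_{abc}^2>0$. Then
\[
 \langle Y(X_1),[F_2,F_3]\rangle=\tfrac12\sum\tau_{ab'c'}\,\tau_{abc}\,F_2^bF_3^c\int X_1^{b'}\,\dd X_1^{c'} .
\]
The Riemann sums of the Young integral converge in every $L^r(\Prob)$, so Wick's theorem applies. The pairing of $F_2^b$ with $F_3^c$ gives zero. The other two pairings carry the factors $\tau$ and $-\tau$. By \eqref{eq:cov} the mean is
\[
 \tau\kopp^4\ar_{\iota_S\beta_{D_1}}\bigl(R1_{\iota_SD_2},R1_{\iota_SD_3}\bigr)=\tau\kopp^4\eps^4\ar_{\beta_{D_1}}\bigl(R_S1_{D_2},R_S1_{D_3}\bigr).\qedhere
\]
\end{proof}

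\begin{lemma}\label{lem:stokes}
If $P\in\Op$ and $\dd\circ P$ is the identity, then $\Phi_P(\bD)=\Lambda_P(1_{D_1},1_{D_2},1_{D_3})$.
\end{lemma}

\begin{proof}
The forms $u=P1_{D_2}$ and $u'=P1_{D_3}$ are closed on $D_1$. So there they are the differentials of functions $\varphi,\varphi'\in H^2(D_1)$. Along $\beta_{D_1}$, the curve $(w,w')$ runs through an arc, then through a closed loop, and then back through the same arc. Only the loop contributes to the area, and it gives
\[
 \tfrac12\oint_{\partial D_1}(\varphi\,u'-\varphi'u)=\int_{D_1}u\wedge u' .
\]
Now sum over the cyclic permutations.
\end{proof}

\section{Pure Singularity of $\mu_\YM$ with Respect to Free Fields}\label{sec:main}

So far we have computed only expectation values. The following known property of Gaussian polynomials shows that this is enough.

\begin{lemma}\label{lem:CW}
Let each $\zeta_n$ be an $L^2$-limit of real polynomials of degree at most $4$ in finitely many jointly Gaussian variables. If $\zeta_n\to0$ in probability on an event $\Omega_0$ with $\Prob(\Omega_0)>0$, then $\zeta_n\to0$ in $L^2(\Prob)$.
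\end{lemma}

\begin{proof}
The inequality of Carbery and Wright \cite[Theorem 8]{CW} states that such a polynomial $\zeta$ satisfies $\Prob(|\zeta|<t\|\zeta\|_{L^2})\le Ct^{1/4}$ for all $t>0$, with an absolute constant $C$. The inequality passes to $L^2$-limits. If $\|\zeta_n\|_{L^2}\ge\delta>0$ along a subsequence, then along that subsequence
\[
 \Prob(\Omega_0)\le\liminf\Prob(|\zeta_n|<t\delta)\le Ct^{1/4}
\]
for every $t>0$. This contradicts $\Prob(\Omega_0)>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\LG$ be a nontrivial connected compact Lie group and $\kopp\in(0,\infty)$. The set $W\subseteq\Ab/\Gb$ of Definition~\ref{def:W} has the following properties.
\begin{enumerate}
\item $\mu_\YM(W)=1$.
\item $W$ is a null set for $\mu_0$, for every finite measure invariant under translations and dilations, and for every Yang-Mills measure with a different coupling.
\item If $\LG$ is non-abelian, then
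\[
 \Prob\bigl([A+B]\in W\bigr)=0
\]
for every field $A$ of free type and every random element $B$ of $H^1_\Lg$ on the same probability space.
\item If $\LG$ is abelian, there is a field $A$ of free type with $\Prob([A]\in W)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two parts are Propositions~\ref{prop:YM} and~\ref{prop:kin}.

For the third part, suppose that $\Omega_0=\{[A+B]\in W\}$ has positive probability. This remains true if we replace $B$ by $0$ wherever its norm exceeds a sufficiently large constant. So we may assume that Proposition~\ref{prop:poly} applies.

\emph{Step 1: Convergence of the means.} Convergence in $L^1$ is inherited by Ces\`aro means. Hence
\[
 \widehat U_n-\ds,\qquad \widehat V_n-\ds^2-2\ds\,\delta_{DD'},\qquad \frac1N\sum_{n=1}^N\widehat T_n
\]
tend to zero in probability on $\Omega_0$. Approximating $Y$ by Riemann sums, we see that Lemma~\ref{lem:CW} applies to all three sequences. So their expectations tend to zero, for all $m,D,D',\bD$.

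\emph{Step 2: A limiting random operator.} As in the theory of tangent measures, we magnify at a random place and a random scale. Consider the probability measures
\[
 \rho_N=\frac1N\sum_{n=1}^N\ \av_{S\in\Dy_n}\delta_{R_S}
\]
on $\Op$. By Lemma~\ref{lem:tight}, $\int\|P\|^4\,\dd\rho_N(P)$ is bounded. Since balls are compact, Prokhorov's theorem yields a subsequence converging weakly to a probability measure $\rho$. The norm is lower semicontinuous, so $\int\|P\|^4\,\dd\rho<\infty$. By uniform integrability, the integrals of all continuous functions bounded by $C(1+\|P\|^2)$ converge along the subsequence.

\emph{Step 3: The limit is a linear gauge.} By Step 1 and Lemma~\ref{lem:means}, used first with $D=D'$,
\[
 \int c_P(D,D)\,\dd\rho=\int c_P(D,D)^2\,\dd\rho=1 .
\]
So $c_P(D,D)=1$ almost surely. For $D\ne D'$ the formula for $\E\widehat V_n$ then gives $\int c_P(D,D')^2\,\dd\rho=0$. Thus, for $\rho$-almost every $P$, we have $\int_D\dd P1_{D'}=|D\cap D'|$ for all $m$ and all $D,D'\in\Dy_m$. Dyadic step functions are dense in $L^2(Q)$, so $\dd\circ P$ is the identity.

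\emph{Step 4: Its mean vertex vanishes.} By Step 1 and Lemmas~\ref{lem:means} and~\ref{lem:stokes},
\[
 \int\Lambda_P(1_{D_1},1_{D_2},1_{D_3})\,\dd\rho(P)=0
\]
for all distinct $D_1,D_2,D_3\in\Dy_m$. As $\Lambda_P$ is alternating, the same is true if two of the squares coincide. So the bounded trilinear form $\int\Lambda_P\,\dd\rho$ vanishes on dyadic step functions, and hence identically. This contradicts Proposition~\ref{prop:rigid} and proves the third part.

For the fourth part, let $R_0\in\Op$ be the convolution with $x^\perp/(2\pi|x|^2)$, so that $\dd R_0f=f$. Let $\eta$ be a $\Lg$-valued white noise on $Q$. Then $A=\kopp R_0\eta$ is of free type. As $\LG$ is abelian, the holonomy of any flag around a dyadic square $S$ is $\exp(\kopp\,\eta(S))$. On each dyadic grid these variables are independent with density $p_{\kopp^2|S|}$. So the observables defining $W$ have the same joint law as under $\mu_\YM$.
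\end{proof}

Since $W$ does not depend on $A$ or $B$, we obtain the answer to Question 1 in the following form.

\begin{corollary}
Let $\LG$ be non-abelian. Let $\nu$ be a measure on $\Ab/\Gb$ whose projections to the dyadic grids in $Q$ are those of a field $A+B$ as in Theorem~\ref{thm:main}, or a mixture of such measures. Then $\mu_\YM$ is purely singular with respect to $\nu$. In particular, $\dd\mu_\YM$ is not of the form $e^{-I}\,\dd\nu$ for any measurable interaction $I$.
\end{corollary}

\section{Generalization}\label{sec:general}

\subsection{Small Squares and the Torus}

Let $Q'$ be an axis-parallel square of side $a$. Pulling back by the dilation and translation that map $Q$ onto $Q'$ changes the coupling from $\kopp$ to $a\kopp$. It also preserves the conditions on $A$ and $B$. So Theorem~\ref{thm:main} holds for a set $W_{Q'}$ that depends only on the holonomies inside $Q'$. The singularity is thus an ultraviolet effect, and it is present in every volume.

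Now let $\mu$ be the Yang-Mills measure on a flat torus, either for a fixed principal bundle or for all bundles together. Its lattice densities are bounded by a constant, independent of the graph, times the product of the heat kernels of all faces \cite{Se,Le03,Le06}. Take a graph that consists of a dyadic grid in an embedded square $Q'$ and of a fixed graph outside $Q'$. The heat kernels of the outer faces are bounded independently of the grid. So the lattice measures of $\mu$ in $Q'$ are bounded by one fixed multiple of \eqref{eq:lattice}. This bound extends to the $\sigma$-algebra generated by all dyadic grids in $Q'$, and therefore
\begin{equation}\label{eq:torus}
 \mu(W_{Q'})=1 .
\end{equation}

\subsection{Optimality of the Chevyrev-Shen Decomposition}

\begin{corollary}
Let $\LG$ be non-abelian and let $\Psi$ be a $\Lg$-valued Gaussian free one-form on the torus. Let $B$ be a random continuous one-form such that the gauge orbit of $\Psi+B$ has the law $\mu$. Then, almost surely, there is no non-empty open set on which $B$ is of class $H^1$. In particular, there is none on which $B$ is Lipschitz.
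\end{corollary}

\begin{proof}
It suffices to consider the countably many small squares $Q'$ with rational corners. Let $\Omega'$ be the event that $B|_{Q'}$ is of class $H^1$, and put $B'=1_{\Omega'}B|_{Q'}$. By \eqref{eq:torus}, $[\Psi+B']\in W_{Q'}$ almost surely on $\Omega'$. The third part of Theorem~\ref{thm:main} gives $\Prob(\Omega')=0$.
\end{proof}

By \eqref{eq:CS}, there is such a $B$ that lies in $C^s$, and hence in $H^s$, for all $s<1$. So the optimal regularity of the remainder is now known on both the H\"older and the Sobolev scale: every exponent below $1$ is attained, and the exponent $1$ is not.

\section{Concluding Remarks}

The non-abelian Yang-Mills field in two dimensions can be made Gaussian by one choice of gauge, and as regular as the free field by another. We have shown that, among fields invariant under constant gauge transformations, the two properties cannot be combined. This remains so if one allows a density or a random correction of class $H^1$.

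Two questions are left open. First, the axial gauge shows that some regularity assumption on $A$ is necessary, but we have not treated Gaussian fields whose Cameron-Martin space lies only in $H^s$ with $\frac12<s<1$. Second, we do not know whether the singularity persists without the invariance under constant gauge transformations, which entered through \eqref{eq:cov}.

\appendix
\section{Holonomies of Short Paths}

We record the standard expansion used in \eqref{eq:expand}.

\begin{lemma}\label{lem:young}
Let $Z:[0,\ell]\to\Lg$ satisfy $Z(0)=0$ and $|Z(s)-Z(s')|\le z\,(|s-s'|/\ell)^\theta$. Let $h$ solve $\dd h=h\,\dd Z$ with $h(0)=1$. Then
\[
 |Y(\Pi Z)|\le Cz^2,\qquad \bigl|\Pi h(\ell)-\Pi Z(\ell)-Y(\Pi Z)\bigr|\le Cz^3 ,
\]
where $C$ does not depend on $Z$ or $\ell$.
\end{lemma}

\begin{proof}
The matrix $h(\ell)$ is the sum of the iterated Young integrals of $Z$. Since $\theta>\frac12$, the $j$-th of these has norm at most $(Cz)^j/\Gamma(j\theta+1)$ \cite[Theorem 2.2.1]{Ly}. This gives the first estimate and, for $z\le1$,
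\[
 \Bigl|h(\ell)-1-Z(\ell)-\int Z\,\dd Z\Bigr|\le Cz^3 .
\]
For $z>1$ the same bound holds because $h(\ell)$ is unitary. Next, $\int Z\,\dd Z=\frac12Z(\ell)^2+Y(Z)$. The matrices $1$ and $Z(\ell)^2$ are Hermitian, so $\Pi$ annihilates them. Finally, $\Pi Y(Z)=Y(\Pi Z)$, because $\Pi$ is a Lie algebra homomorphism on $\Lg$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} A. Ashtekar and J. Lewandowski: Representation theory of analytic holonomy $C^*$-algebras. In: \emph{Knots and Quantum Gravity} (J. Baez, ed.), Oxford University Press, 1994.
\bibitem{ALMMT} A. Ashtekar, J. Lewandowski, D. Marolf, J. Mour\~ao and T. Thiemann: $SU(N)$ quantum Yang-Mills theory in two dimensions: A complete solution. \emph{J. Math. Phys.} 38 (1997).
\bibitem{BG} N. Barashkov and M. Gubinelli: The $\Phi^4_3$ measure via Girsanov's theorem. arXiv:2004.01513.
\bibitem{CW} A. Carbery and J. Wright: Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.
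\bibitem{CCHS} A. Chandra, I. Chevyrev, M. Hairer and H. Shen: Langevin dynamic for the 2D Yang-Mills measure. arXiv:2006.04987.
\bibitem{Ch} I. Chevyrev: Yang-Mills measure on the two-dimensional torus as a random distribution. \emph{Commun. Math. Phys.} 372 (2019).
\bibitem{CKM} I. Chevyrev, T. Klose and A. Mohamed: A PDE approach to the 2D Yang-Mills measure. arXiv:2607.22236.
\bibitem{CS} I. Chevyrev and H. Shen: Invariant measure and universality of the 2D Yang-Mills Langevin dynamic. arXiv:2302.12160.
\bibitem{Chung} K. L. Chung: \emph{A Course in Probability Theory}, 3rd ed. Academic Press, 2001.
\bibitem{DN} N. V. Dang and E. Nohra: The Yang-Mills measure on compact surfaces as a universal scaling limit of lattice gauge models. arXiv:2602.08591.
\bibitem{Dr} B. K. Driver: YM$_2$: Continuum expectations, lattice convergence, and lassos. \emph{Commun. Math. Phys.} 123 (1989).
\bibitem{Fl} C. Fleischhack: On the support of physical measures in gauge theories. arXiv:math-ph/0109030.
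\bibitem{GKS} L. Gross, C. King and A. Sengupta: Two-dimensional Yang-Mills theory via stochastic differential equations. \emph{Ann. Phys.} 194 (1989).
\bibitem{HKN} M. Hairer, S. Kusuoka and H. Nagoji: Singularity of solutions to singular SPDEs. arXiv:2409.10037.
\bibitem{Le03} T. L\'evy: Yang-Mills measure on compact surfaces. \emph{Mem. Amer. Math. Soc.} 166 (2003).
\bibitem{Le06} T. L\'evy: Discrete and continuous Yang-Mills measure for non-trivial bundles over compact surfaces. \emph{Probab. Theory Relat. Fields} 136 (2006).
\bibitem{Ly} T. Lyons: Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{MTV} J. Mour\~ao, T. Thiemann and J. Velhinho: Physical properties of quantum field theory measures. arXiv:hep-th/9711139.
\bibitem{OOT} T. Oh, M. Okamoto and L. Tolomeo: Stochastic quantization of the $\Phi^3_3$-model. arXiv:2108.06777.
\bibitem{Se} A. Sengupta: Gauge theory on compact surfaces. \emph{Mem. Amer. Math. Soc.} 126 (1997).
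\bibitem{Tl} T. Tlas: On the Ashtekar-Lewandowski measure as a restriction of the product one. arXiv:1312.3603.
\bibitem{Ve} J. Velhinho: Invariance properties of induced Fock measures for $U(1)$ holonomies. arXiv:math-ph/0107002.
\end{thebibliography}

\end{document}
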